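\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1. }}{\hfill$\bullet$\par\vspace{0.25cm}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}

\begin{document}

\title{A short proof of the L\"ocherbach--Loukianova deviation inequalities for recurrent Harris processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\"ocherbach and Loukianova obtained explicit deviation bounds for $\int_0^t f(X_s)\,ds$, where $X$ is a positive or null recurrent Harris process and $f$ is a bounded centered special function. We give a short proof of their main theorem, with better constants. The path is cut each time $\int_0^t |f|(X_s)\,ds$ has grown by a fixed amount. Along these times the martingale given by Poisson's equation has bounded increments, and the Azuma--Hoeffding inequality applies. A first moment estimate then controls the number of cuts. Neither independence nor higher moments of the regeneration cycles are needed.
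\end{abstract}

{\it Key words}: Harris recurrence, special functions, additive functionals, deviation inequalities, Poisson's equation, time change.

\medskip
{\it MSC 2020}: 60J55, 60J35, 60F10, 60E15.

\section{Introduction}

Let $X=(X_t)_{t\geq0}$ be a strong Markov process which is Harris recurrent, and let $\mu$ be its invariant measure, of finite or infinite mass. To a bounded function $f$ with $\mu(f)=0$ we attach the two functionals
$$A_t=\int_0^t f(X_s)\,ds,\qquad V_t=\int_0^t|f|(X_s)\,ds .$$
The second one grows like a non-random function $v_t$, the deterministic equivalent of the process, which is linear when $\mu$ is finite (see \cite{LL08}). Because of cancellations, one expects $A_t$ to be only of order $\sqrt{v_t}$.

L\"ocherbach and Loukianova \cite{LL} made this quantitative at fixed time, for all bounded special functions and with no assumption on the speed of recurrence. Their main theorem has the form
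$$P_\pi\left(|A_t|\geq v_t^{\frac12+\eta}x\right)\le C_1\exp\left(-C_2\,v_t^{\gamma}\,(x^2\wedge x)\right)+\mbox{an explicit remainder},$$
with $\gamma=2\eta$ under positive recurrence and $\gamma=\eta$ under null recurrence. They cut the path at the regeneration times of a Nummelin splitting. The resulting pieces of $A_t$ are unbounded, and neighbouring pieces are dependent. Their proof therefore estimates all moments of a piece by an iterated Kac formula, separates odd and even pieces into two exponential martingales, carries out a Bernstein optimization, and treats the boundary pieces and the number of cycles separately.

The purpose of this note is to prove the same theorem by cutting the path elsewhere, namely where $V$ crosses the multiples of a constant. Each piece of $A_t$ is then bounded by construction. Adding a bounded solution of Poisson's equation turns the pieces into martingale differences, and the Azuma--Hoeffding inequality gives
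\begin{equation}\label{eq:key}
P_\pi\left(|A_t|\geq a,\ V_t\le b\right)\le 4\exp\left(-\frac{a^2}{8\,C(f)\,b}\right),
\end{equation}
where $C(f)$ is the constant of \cite{LL}. What is left is the tail of the increasing functional $V_t$, and by Khasminskii's argument it is enough to bound a mean. Regeneration times serve only to estimate expectations.

The ingredients have a long history. Bounded solutions of Poisson's equation for centered special functions go back to Neveu \cite{neveu}. For their expression through a minorization, and for the passage to continuous time through the resolvent, see Nummelin \cite{numm91} and Glynn and Meyn \cite{GM}. The closest earlier argument is that of Glynn and Ormoneit \cite{GO}, who combine Poisson's equation with Hoeffding's lemma for uniformly ergodic chains. It was carried over to continuous time by Choi and Li \cite{CL}, Liu and Liu \cite{liu}, and Sandri\'c and \v Sebek \cite{SS}. That argument samples the martingale at deterministic times, so it gives the scale $\sqrt t$, which is too large under null recurrence. What we add is to run it in the clock $V$; time change by an additive functional is of course a classical device in itself. The idea of truncating a random clock, and the truncation levels we use, come from \cite{LL}, where the clock is the number of cycles.

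Among other later works, Adamczak and Bednorz \cite{AB} and Lema\'nczyk \cite{lem} refine the regeneration method for ergodic chains. Pepin \cite{pepin} obtains martingale bounds on the event that a quadratic variation is small. Huang and Li \cite{HL} and Zhu \cite{zhu} give analytic proofs of Bernstein inequalities, assuming an invariant probability and a functional inequality or resolvent bound. We know of no proof of the theorem of \cite{LL} other than the original one.

Section 2 defines the objects appearing in the theorem and proves the few standard facts about them that we use. The theorem is stated in Section 3 and proved in Section 4. Section 5 gives two by-products. Apart from the minorization (\ref{eq:minor}), which is needed to state the theorem, the only result we quote is the Azuma--Hoeffding inequality.

\section{Notation}

Throughout, $X$ is a c\`adl\`ag strong Markov process on a locally compact Polish space $E$, with laws $P_y$, semigroup $(P_t)$ and natural filtration $({\cal F}_t)$. It is Harris recurrent with $\sigma$-finite invariant measure $\mu$. The letter $\pi$ denotes an arbitrary initial distribution.

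\begin{defin}
A measurable function $f:E\to\mathbb R$ is special if
$$\sup_{y\in E}E_y\int_0^\infty e^{-\int_0^t h(X_s)ds}\,|f|(X_t)\,dt<\infty$$
whenever $h\geq0$ is bounded and measurable with $\mu(h)>0$.
\end{defin}

\subsection{On the regeneration times}

Let $T_0=0$ and let $T_1<T_2<\dots$ be the points of a rate one Poisson process independent of $X$. The chain $(X_{T_n})$ has kernel $U=\int_0^\infty e^{-t}P_t\,dt$. It is classical (\cite{revuz}; \cite{ams}, Proposition 6.7) that this chain is Harris recurrent with invariant measure $\mu$, and that
\begin{equation}\label{eq:minor}
U(y,dz)\geq\alpha1_C(y)\,\nu(dz)
\end{equation}
for some $\alpha\in(0,1)$, some set $C$ with $\mu(C)>0$ and some probability $\nu$. Fix any such triple, and a measurable $r:E^2\to[0,1]$ with $r(y,z)U(y,dz)=\alpha1_C(y)\nu(dz)$.

Given $X$ and the Poisson process, {\it mark} the times $T_n$, $n\geq1$, independently, with probabilities $r(X_{T_{n-1}},X_{T_n})$. This is the retrospective form of splitting, as in Mykland, Tierney and Yu \cite{MTY}. We write $\P_y$ and $\E_y$ for the marked process, so that
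\begin{equation}\label{eq:mark}
\P_y(T_1\mbox{ is marked},\ X_{T_1}\in dz)=\alpha1_C(y)\,\nu(dz).
\end{equation}
Let $\rho$ be the first marked time. Put $R_0=0$ and, if $R_j=T_n$, let $R_{j+1}$ be the first marked time among $T_{n+2},T_{n+3},\dots$ Thus $R_1\geq T_2$, and $R_1$ is the first or the second marked time.

\begin{rem}\rm
The pair $(X,(R_j))$ has the same law as in \cite{LL08,LL}. There, given $X_{T_{n-1}}=y$, one first tosses a coin of success probability $\alpha1_C(y)$, a success being a visit to the atom. One then draws $z=X_{T_n}$, from $\nu$ after a success and from the residual kernel otherwise. Finally one draws the duration and the path from their conditional law given $(y,z)$. Identify a success at $T_{n-1}$ with a mark at $T_n$. By (\ref{eq:mark}), the coin and $z$ have the same joint law in both constructions, and given these two variables so do the duration and the path. In \cite{LL}, $R_{j+1}$ is the Poisson time following the first success strictly after $R_j$, which is our definition. The transition densities assumed in \cite{LL} play no role here.
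\end{rem}

The marked process has the {\it restart property}: given the path, the Poisson times and the marks up to and including time $T_n$, what follows has law $\P_{X_{T_n}}$. This is the Markov property of $X$ together with the lack of memory of the Poisson process. By summing over $n$, it extends to stopping times with values in $\{T_0,T_1,\dots\}$.

The chain visits $C$ infinitely often, and each visit is followed by a mark with conditional probability $\alpha$. Hence $\rho$ and all the $R_j$ are finite. By (\ref{eq:mark}) and the restart property at $T_{n-1}$, the measure $\P_y(R_1=T_n,\,X_{T_n}\in\cdot\,)$ is a multiple of $\nu$, and the same is true with $\rho$ in place of $R_1$. So $X_{R_1}$ and $X_\rho$ have law $\nu$, and
\begin{equation}\label{eq:nu}
\mbox{under every $\P_y$, the process seen from $R_1$, or from $\rho$, has law $\P_\nu$.}
\end{equation}
Statement (\ref{eq:nu}) does not assert independence from the past.

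\subsection{On the mean of an additive functional over a cycle}

The next proposition is known; see \cite{numm84} for a) and \cite{LL08} for b).

\begin{prop}\label{prop:cycle}
a) Let $Q(y,dz)=U(y,dz)-\alpha1_C(y)\nu(dz)$. Then $\mu(C)<\infty$ and, for measurable $\varphi\geq0$,
$$\E_y\int_0^\rho\varphi(X_s)\,ds=\sum_{n\geq0}Q^nU\varphi(y),\qquad
\E_\nu\int_0^\rho\varphi(X_s)\,ds=\frac{\mu(\varphi)}{\alpha\mu(C)} .$$
b) If $f$ is special, then $C(f):=\sup_y\E_yV_{R_1}$ is finite.
\end{prop}

\begin{proof}
a) We have $\P_y(\rho>T_n,\,X_{T_n}\in dz)=Q^n(y,dz)$ and $\E_z\int_0^{T_1}\varphi(X_s)ds=U\varphi(z)$. This gives the first formula. With $h=\alpha1_C$, it also gives $\sum_nQ^nh(y)=\P_y(\rho<\infty)=1$. Now $\mu=\mu U=\mu(h)\nu+\mu Q$, so $\mu(h)<\infty$ by $\sigma$-finiteness. Iterating, $\mu=\mu(h)\sum_n\nu Q^n+\delta$ for a measure $\delta\geq0$ with $\delta Q=\delta$. Integrating $h$ shows that $\delta(h)=0$, whence $\delta(E)=\sum_n\delta Q^nh=0$. The second formula follows.

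b) Let $S_0=0$, and let $S_1<S_2<\dots$ be the positive Poisson times at which $X\in C$. Given $X$, the event $\{S_1>t\}$ has probability $\exp(-\int_0^t1_C(X_s)ds)$. Hence $D=\sup_y\E_yV_{S_1}$ is finite. Let $J$ be the first $j\geq1$ such that the Poisson time following $S_j$ is marked. Then $J$ is geometric with mean $1/\alpha$, the event $\{J\geq j\}$ is known at time $S_j$, and $R_1\le S_{J+1}$. Restarting at each $S_j$, we get $\E_yV_{R_1}\le D\sum_{j\geq0}\P_y(J\geq j)=D(1+1/\alpha)$.
\end{proof}

\section{The deviation inequality}

We keep the constants of \cite{LL}:
$$K(f)=\|f\|_\infty+C(f),\qquad B(f)=K(f)^2\vee K(f),$$
$$m=\E(R_2-R_1),\qquad \hat F(\lambda)=\E\,e^{-\lambda(R_2-R_1)},\qquad
\Lambda^*(u)=\sup_{\lambda>0}\,[-\lambda u-\log\hat F(\lambda)],$$
$$v_t^*=1+\E_\nu\sup\{n:R_n\le t\}=\sum_{n\geq0}\P_\nu(R_n\le t).$$
By (\ref{eq:nu}), $m$ and $\hat F$ do not depend on the initial law, and $2=\E T_2\le m\le2\,\E_\nu\rho$. In particular $m$ is finite when $\mu$ is, by Proposition \ref{prop:cycle} a). The following is Theorem 3.1 of \cite{LL}.

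\begin{theo}[L\"ocherbach and Loukianova]\label{theo:main}
Assume that $f$ is bounded and special, with $\mu(f)=0$. Let $\pi$ be any initial distribution and let $x>0$.

\noindent 1. If $X$ is positive recurrent, then $\Lambda^*(u)>0$ for $u<m$. Moreover, for $t>4m$ and $v_t=2t/m$, the following bounds hold.
\begin{itemize}
\item[(i)] For $0<\eta\le\frac12$,
\begin{align*}
P_\pi\left(|A_t|\geq v_t^{\frac12+\eta}x\right)\le{}&
4\exp\left(-\frac{t^{2\eta}(x^2\wedge x)}{42\,mB(f)}\right)
+4e\exp\left(-\frac{v_t^{\frac12+\eta}x}{6K(f)}\right)\\
&+8\exp\left(-\frac{3t}{4m}(x\vee1)\,\Lambda^*(\tfrac23m)\right).
\end{align*}
\item[(ii)] On the scale of the central limit theorem,
\begin{align*}
P_\pi\left(|A_t|\geq\sqrt{v_t}\,x\right)\le{}&
4\exp\left(-\frac{x^2\wedge x}{42B(f)}\right)
+4e\exp\left(-\frac{\sqrt{v_t}\,x}{6K(f)}\right)\\
&+8\exp\left(-\frac{3t}{4m}(x\vee1)\,\Lambda^*(\tfrac23m)\right).
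\end{align*}
\end{itemize}
2. If $X$ is null recurrent, then for $t\geq0$ and $0<\eta\le\frac12$,
\begin{align*}
P_\pi\left(|A_t|\geq(v_t^*)^{\frac12+\eta}x\right)\le{}&
4\exp\left(-\frac{(v_t^*)^\eta(x^2\wedge x)}{42B(f)}\right)
+4e\exp\left(-\frac{(v_t^*)^{\frac12+\eta}x}{6K(f)}\right)\\
&+8\exp\left(-\frac12(v_t^*)^\eta(x\vee1)\right).
\end{align*}
\end{theo}

For $x\le0$ the right-hand sides exceed $1$, so nothing is lost by taking $x>0$. The proof yields the sharper bounds (\ref{eq:pos}) and (\ref{eq:null}) below, in which $\|f\|_\infty$ does not appear.

\section{Proof of Theorem \ref{theo:main}}

Write $c=C(f)$. If $c=0$, then $U|f|=0$ and $A$ vanishes almost surely, so we assume $c>0$. For $b\geq0$ put
$$\tau_b=\inf\{s\geq0:V_s\geq b\}.$$
As $V$ is continuous, $\tau_b$ is a stopping time and $V_{\tau_b}=b$ on $\{\tau_b<\infty\}$. We begin by showing that $A$ stays within distance $c$ of a martingale.

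\begin{prop}\label{prop:mart}
Let $g(y)=\E_yA_\rho$ and $M_s=A_s+g(X_s)$. Then $|g|\le c$, and $E_\pi(M_t\,|\,{\cal F}_\tau)=M_\tau$ for every stopping time $\tau\le t$.
\end{prop}

\begin{proof}
The bound follows from $\rho\le R_1$. Proposition \ref{prop:cycle} a), applied to $f^+$ and $f^-$, gives $g=Uf+Qg$ and $\nu(g)=0$. Hence $Qg=Ug$, that is, $g=U(f+g)$. Consequently
$$P_sg(y)=e^s\int_s^\infty e^{-u}P_u(f+g)(y)\,du .$$
This function of $s$ is absolutely continuous, with derivative $-P_sf(y)$ almost everywhere. So $E_yM_s=g(y)$ for all $y$ and $s$. The strong Markov property, with $y=X_\tau$ and $s=t-\tau$, gives $E_\pi(M_t\,|\,{\cal F}_\tau)=A_\tau+g(X_\tau)$.
\end{proof}

We use the Azuma--Hoeffding inequality in the following form (\cite{hoeff}; \cite{mcd}, Section 6). If $(Y_j)$ is a $({\cal G}_j)$-martingale and $|Y_{j+1}-W_j|\le d$ for some ${\cal G}_j$-measurable variables $W_j$, then
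$$P(|Y_n-Y_0|\geq u)\le2\exp\left(-\frac{u^2}{2nd^2}\right),\qquad u>0.$$
The next proposition is the main step.

\begin{prop}\label{prop:key}
For $t\geq0$ and $a,b>0$,
$$P_\pi(|A_t|\geq a,\ V_t\le b)\le4\exp\left(-\frac{a^2}{8cb}\right).$$
\end{prop}

\begin{proof}
Dividing $f$, $a$ and $b$ by $c$, we may take $c=1$. We may assume $a\le b$, since otherwise the event is empty. We may then assume $a>2$, since otherwise the bound exceeds $1$.

By Proposition \ref{prop:mart}, $Y_j=M_{\tau_j\wedge t}$, $j=0,1,2,\dots$, is an $({\cal F}_{\tau_j\wedge t})$-martingale, and
$$|Y_{j+1}-A_{\tau_j\wedge t}|\le\left(V_{\tau_{j+1}\wedge t}-V_{\tau_j\wedge t}\right)+\|g\|_\infty\le2 .$$
Let $n=\lfloor b\rfloor+1$. On the event considered we have $\tau_n>t$, and hence $|Y_n-Y_0|\geq a-2$. Its probability is therefore at most $2\exp(-\frac{(a-2)^2}{8(b+1)})$. To conclude, note that $2e^{5/8}<4$ and that, because $a\le b$,
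$$\frac{a^2}{b}-\frac{(a-2)^2}{b+1}=\frac{a^2/b+4a-4}{b+1}\le5 .$$
\end{proof}

It remains to bound $P_\pi(V_t>b)$. For this we use Khasminskii's lemma \cite{khas}, in a tail form familiar from reliability theory (cf.\ \cite{klef}).

\begin{prop}\label{prop:khas}
Let $\zeta$ be a constant time, or an exponential time independent of $X$. Let $\beta>0$ be such that $E_yV_\zeta\le\beta$ for all $y$. Then $P_\pi(V_\zeta>b)\le e^{1-b/\beta}$ for all $b\geq0$.
\end{prop}

\begin{proof}
Put $H(b)=E_\pi(V_\zeta-b)^+=\int_b^\infty P_\pi(V_\zeta\geq u)\,du$. On $\{V_\zeta\geq b\}=\{\tau_b\le\zeta\}$, the remaining time $\zeta-\tau_b$ is at most $\zeta$ in the first case. In the second case it is, given $X$, again exponential with the same rate. The strong Markov property at $\tau_b$ thus gives $H(b)\le\beta P_\pi(V_\zeta\geq b)$. So $H(0)\le\beta$ and $H\le-\beta H'$ almost everywhere, whence $H(b)\le\beta e^{-b/\beta}$. For $b\geq\beta$, Markov's inequality gives $P_\pi(V_\zeta>b)\le H(b-\beta)/\beta\le e^{1-b/\beta}$. For $b<\beta$ there is nothing to prove.
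\end{proof}

An exponential time leads to item 1 of the theorem, and a constant time to item 2. Put
$$\psi(\lambda)=-\log\hat F(\lambda),\qquad I_t(k)=\sup_{\lambda>0}\,[k\psi(\lambda)-\lambda t].$$
The function $\psi$ is increasing and concave with $\psi(0)=0$, and $I_t$ is non-decreasing.

\begin{prop}\label{prop:clock}
For $t,k>0$,
$$P_\pi(V_t>4ck)\le\exp\left(1-\min\{I_t(k),\,k/4\}\right).$$
\end{prop}

\begin{proof}
Let $\zeta$ be exponential with rate $\lambda$. The quantity
$$\beta=\sup_yE_yV_\zeta=\sup_y\E_y\int_0^\infty e^{-\lambda s}|f|(X_s)\,ds$$
is finite because $f$ is bounded. Split the integral at $R_2$. Since $\E_ye^{-\lambda R_2}\le\hat F(\lambda)$, the restart property gives $\beta\le2c+\hat F(\lambda)\beta$, so that $\beta\le2c/(1-e^{-\psi(\lambda)})$. Moreover $e^{-\lambda t}P_\pi(V_t>b)\le P_\pi(V_\zeta>b)$. By Proposition \ref{prop:khas}, for every $\lambda>0$,
$$P_\pi(V_t>4ck)\le e^{1-G(\lambda)},\qquad G(\lambda)=2k\left(1-e^{-\psi(\lambda)}\right)-\lambda t .$$
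Now take any $\lambda$ with $k\psi(\lambda)>\lambda t$; if there is none, the claim is trivial. Note that $2(1-e^{-u})\geq\frac54u$ on $[0,1]$, by concavity and $e>\frac83$. If $\psi(\lambda)\le1$, it follows that $G(\lambda)\geq k\psi(\lambda)-\lambda t$. If $\psi(\lambda)>1$, then $\lambda'=\lambda/\psi(\lambda)$ satisfies $\lambda't\le k$ and, by concavity, $\psi(\lambda')\geq1$; hence $G(\lambda')\geq\frac54k-k$. Therefore $\sup G\geq\min\{I_t(k),k/4\}$.
\end{proof}

\begin{cor}\label{cor:three}
For $t>0$ and $0<a\le w$,
$$P_\pi(|A_t|\geq a)\le4\exp\left(-\frac{a^2}{32(c^2\vee c)\,w}\right)+\exp\left(1-\frac{a}{4c}\right)+\exp\left(1-I_t(w)\right).$$
\end{cor}

\begin{proof}
Let $k=w/(c\wedge1)$. Then $c^2k=(c^2\vee c)w$, $k\geq a/c$ and $k\geq w$. Add the bounds of Propositions \ref{prop:key} and \ref{prop:clock}, with $b=4ck$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}, item 1]
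Since $\psi(\lambda)/\lambda\to m$ as $\lambda\downarrow0$, we have $\Lambda^*(u)>0$ for $u<m$. Let $0\le\eta\le\frac12$, and take $a=v_t^{\frac12+\eta}x$ and $w=v_t(x\vee1)$. Then $a\le w$ because $v_t\geq1$, and $I_t(w)\geq w\Lambda^*(m/2)$ because $t\le wm/2$. As $x^2/(x\vee1)=x^2\wedge x$, Corollary \ref{cor:three} gives
\begin{align}
P_\pi\left(|A_t|\geq v_t^{\frac12+\eta}x\right)\le{}&
4\exp\left(-\frac{v_t^{2\eta}(x^2\wedge x)}{32(c^2\vee c)}\right)
+e\exp\left(-\frac{v_t^{\frac12+\eta}x}{4c}\right)\nonumber\\
&+e\exp\left(-\frac{2t}{m}(x\vee1)\,\Lambda^*(\tfrac12m)\right).\label{eq:pos}
\end{align}
We have $c\le K(f)$, $c^2\vee c\le B(f)$ and $\Lambda^*(\frac12m)\geq\Lambda^*(\frac23m)>0$. So the case $\eta=0$ implies (ii), term by term. The case $\eta>0$ implies (i), since $m\geq2$ and $2\eta\le1$ give $v_t^{2\eta}\geq t^{2\eta}/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}, item 2]
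We bound the mean of $V_t$ cycle by cycle, much as in Remark 3.2 of \cite{LL}. By (\ref{eq:nu}), $\P_y(R_n\le t)\le\P_\nu(R_{n-1}\le t)$ for $n\geq1$. Restarting at each $R_n$, we get
$$E_yV_t\le\sum_{n\geq0}\E_y\left[1_{\{R_n\le t\}}(V_{R_{n+1}}-V_{R_n})\right]\le c\sum_{n\geq0}\P_y(R_n\le t)\le c\,(1+v_t^*)\le2c\,v_t^* .$$
Proposition \ref{prop:key}, and Proposition \ref{prop:khas} with $\zeta=t$, now show that for all $a,b>0$,
\begin{equation}\label{eq:two}
P_\pi(|A_t|\geq a)\le4\exp\left(-\frac{a^2}{8cb}\right)+\exp\left(1-\frac{b}{2c\,v_t^*}\right).
\end{equation}
For $a=(v_t^*)^{\frac12+\eta}x$ and $b=c\,(v_t^*)^{1+\eta}(x\vee1)$ this reads
\begin{equation}\label{eq:null}
P_\pi\left(|A_t|\geq(v_t^*)^{\frac12+\eta}x\right)\le4\exp\left(-\frac{(v_t^*)^\eta(x^2\wedge x)}{8c^2}\right)+e\exp\left(-\frac12(v_t^*)^\eta(x\vee1)\right).
\end{equation}
Since $c^2\le B(f)$, item 2 follows.
\end{proof}

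\section{Final remarks}

Inequality (\ref{eq:two}) holds for positive and null recurrent processes alike. Its two exponents balance at $b=a\sqrt{v_t^*}/2$, which gives a bound with no remainder term:
$$P_\pi\left(|A_t|\geq x\sqrt{v_t^*}\right)\le(4+e)\exp\left(-\frac{x}{4C(f)}\right),\qquad t\geq0,\ x>0 .$$

Corollary \ref{cor:three} does not use positive recurrence either, and it also contains the inequality for regular null recurrent processes of \cite{LL}, Theorem 3.3. Suppose that $1-\hat F(\lambda)\sim\lambda^\kappa l(1/\lambda)$ as $\lambda\downarrow0$, with $0<\kappa<1$ and $l$ slowly varying, and let $0<\eta\le\kappa/2$. Following the choices made there, put
$$\theta=\frac{2\eta}{2-\kappa},\qquad\lambda_t=\kappa^{1/(1-\kappa)}\,t^{\theta-1},\qquad L(t)=l(1/\lambda_t),\qquad w_t=\frac{t^{\kappa+(1-\kappa)\theta}}{L(t)} .$$
Take $a=t^{\kappa/2+\eta}x$ and $w=(x\vee1)w_t$. Then $a\le w$ as soon as $w_t\geq t^{\kappa/2+\eta}$, which holds for large $t$, and
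$$\frac{a^2}{w}=t^\theta L(t)(x^2\wedge x),\qquad I_t(w)\geq t^\theta(x\vee1)\Lambda_t^*,$$
where $\Lambda_t^*=t^{-\theta}I_t(w_t)$ is the quantity so denoted in \cite{LL}. Each of the three terms of Corollary \ref{cor:three} is then at most the corresponding term of that theorem.

\end{document}
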